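\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[Multiple order-two ergodic theorems]
{Random sceneries and multiple order-two ergodic theorems for renewal transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{renewal process, infinite measure ergodic theory, order-two ergodic theorem, multiple ergodic averages, Szemer\'edi's theorem, random walk in random scenery}

\begin{abstract}
We prove order-two and ratio ergodic theorems for the multiple averages of $f_1(T^ny)\cdots f_d(T^{dn}y)$, where $T$ is an arbitrary extension of an aperiodic renewal transformation. The only condition on the renewal sequence is the necessary one, $\sum u_n^d=\infty$. This carries the theorems of Furstenberg and of Host and Kra to infinite measure. The proof rests on a transference principle: for such averages, any function can be replaced by a stationary scenery which is independent of the renewal process. The same principle shows that Szemer\'edi's theorem for progressions of length $d+1$ holds in the trace of a transient random walk on $\Z^D$ exactly when the Green function is not in $\ell^d$. It also gives the critical dimension for polynomial progressions in renewal sets. In particular, the theorems of Roth and S\'ark\"ozy hold in the zero set of simple random walk.
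\end{abstract}

\maketitle

\section{Introduction}

Let $\OO=\{0=S_0<S_1<\cdots\}$ be the set of events of a renewal process with i.i.d.\ integer gaps, and put $u_n=\PP(n\in\OO)$. Suppose the mean gap is infinite. Then $\OO$ has density zero, and the associated renewal transformation preserves an infinite measure. Chung and Erd\H os \cite{CE} found what replaces the law of large numbers:
\begin{equation}\label{e:CE}
\lim_{N\to\infty}\frac1{\log \bar a(N)}\sum_{n=1}^N\frac{\chi_{\OO}(n)}{\bar a(n)}=1\quad\text{a.s.},\qquad \bar a(n)=u_0+\dots+u_n .
\end{equation}
This is the first {\em order-two} ergodic theorem. Aaronson, Denker and Fisher \cite{ADF} extended it to a class of infinite measure transformations. For gaps attracted to a stable law, Fisher and Talet \cite{FT} derived it from the asymptotic self-similarity of $\OO$ and carried it over to flows. In their picture $\OO$ is a fractal set of integers, and the order-two average is its Hausdorff measure.

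On a probability space, the ergodic theorem is the case $d=1$ of a statement about
\begin{equation}\label{e:mult}
f_1(T^ny)\,f_2(T^{2n}y)\cdots f_d(T^{dn}y).
\end{equation}
Furstenberg \cite{Fu} used the averages of \eqref{e:mult} to prove Szemer\'edi's theorem, and Host and Kra \cite{HK} and Ziegler \cite{Zi} showed that they converge in norm. We obtain the corresponding theorems for renewal transformations and for {\em all of their extensions}. Extensions are what the combinatorics requires, since an arbitrary subset of $\OO$ of positive relative density gives rise to one, and nothing more is known about it.

Let us first recall what is known. A transformation is {\em $d$-recurrent} if for every set $E$ of positive measure there is $n\ge1$ such that $E\cap T^{-n}E\cap\dots\cap T^{-dn}E$ has positive measure. Aaronson and Nakada \cite{AN1} proved that a conservative ergodic Markov shift is $d$-recurrent if and only if $\sum u_n^d=\infty$. In \cite{AN2} they obtained multiple versions of rational ergodicity and rational weak mixing for Markov shifts, certain interval maps and geodesic flows. Meyerovitch \cite{Me} showed that $d$-recurrence for all $d$ simultaneously passes to extensions. We know of no earlier convergence theorem for \eqref{e:mult} which covers the extensions of a null recurrent Markov shift.

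\smallskip

Let $T$ be a conservative, ergodic, invertible measure-preserving transformation of a standard $\sigma$-finite space $(Y,m)$. A set $A$ with $m(A)=1$ is a {\em recurrent event} if the successive return times to $A$ are i.i.d.\ under $m|_A$. It is {\em aperiodic} if their values have greatest common divisor one. Thus $T$ has a recurrent event precisely when it is an extension of a renewal transformation. We fix $d\ge2$ and set
\[
u_n=m(A\cap T^{-n}A)\ \ (n\ge0),\qquad u_n=0\ \ (n<0),\qquad a(N)=\sum_{n=0}^Nu_n^d .
\]
As is usual in infinite measure, we localize the observables. Call $B\supseteq A$ {\em dominated} if there are $K$ and constants $C_q$ such that, with $\hat u(n)=\sum_{|k|\le K}u_{n+k}$,
\begin{equation}\label{e:dom}
m\Bigl(\bigcap_{l=0}^qT^{-t_l}B\Bigr)\le C_q\prod_{l=1}^q\hat u(t_l-t_{l-1})\qquad\text{for all }q\ge1,\ t_0\le\dots\le t_q .
\end{equation}
The set $A$ is dominated. If $A$ is a state $s$ of a Markov shift, then every finite set of states containing $s$ is dominated, because $p^{(k)}_{sb}p^{(n)}_{bb'}p^{(k')}_{b's}\le u_{k+n+k'}$. Recall also that $T$ is {\em weakly mixing} if its product with every ergodic probability-preserving transformation is ergodic. Irreducible aperiodic recurrent Markov shifts have this property \cite{ALW}. Our main result is:

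\begin{theo}\label{t:main}
{\em (Multiple order-two and ratio ergodic theorems)}
Let $T$ have an aperiodic recurrent event $A$ with $\sum u_n^d=\infty$. Let $f_1,\dots,f_d$ be bounded measurable functions vanishing off a dominated set. Then there is $\Psi\in L^1(A)$ such that:

\smallskip\noindent
$(i)$ In $L^1(A)$,
\[
\lim_{N\to\infty}\frac1{\log a(N)}\sum_{n=1}^N\frac{f_1(T^ny)\cdots f_d(T^{dn}y)}{a(n)}=\Psi(y).
\]
$(ii)$ In measure on $A$,
\[
\lim_{N\to\infty}\frac{\sum_{n=1}^Nf_1(T^ny)\cdots f_d(T^{dn}y)}{\sum_{n=1}^N\chi_A(T^ny)\cdots \chi_A(T^{dn}y)}=\Psi(y).
\]
$(iii)$ If $T$ is weakly mixing, then $\Psi=\prod_{j=1}^d\int_Yf_j\,dm$.

\smallskip\noindent
$(iv)$ Moreover, for every $E\subseteq A$ with $m(E)=\delta>0$, the limit
\[
\lim_{N\to\infty}\frac1{a(N)}\sum_{n=1}^Nm(E\cap T^{-n}E\cap\dots\cap T^{-dn}E)
\]
exists and is at least $c(d,\delta)>0$. This constant does not depend on $T$ or on the gap distribution.
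\end{theo}

No regular variation is assumed. The divergence condition cannot be weakened: if $\sum u_n^d<\infty$, then by \eqref{e:dom} the series with terms \eqref{e:mult} converges absolutely a.e.\ on $A$. For $A=Y$ the theorem reduces to those of Furstenberg and Host--Kra, which we use in the proof. As in those theorems, and in contrast to \eqref{e:CE}, we do not obtain almost everywhere convergence.

The theorem also applies to the usual smooth examples. The term Gibbs--Markov is recalled in \S\ref{ss:GM}.

\begin{cor}\label{c:GM}
Let $T$ be a conservative ergodic measure-preserving map, not necessarily invertible. Suppose that $m(B)=1$, that the first return map to $B$ is Gibbs--Markov with full branches, and that the return times have greatest common divisor one. Put $v_n=m(B\cap T^{-n}B)$ and $a_B(N)=\sum_{n=0}^Nv_n^d$. If $a_B(N)\to\infty$, then for all bounded measurable $f_j$ vanishing off $B$,
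\[
\frac1{\log a_B(N)}\sum_{n=1}^N\frac{f_1(T^ny)\cdots f_d(T^{dn}y)}{a_B(n)}\longrightarrow\prod_{j=1}^d\int f_j\,dm\qquad\text{in }L^1(B).
\]
\end{cor}

Take for instance $Tx=x(1+(2x)^s)$ on $[0,\frac12)$ and $Tx=2x-1$ on $B=[\frac12,1]$, with $s>1$. Here $v_n\asymp n^{1/s-1}$ \cite{MT}, \cite{Go}, so the condition reads $s\le d/(d-1)$.

\smallskip

We come now to the arithmetic structure of $\OO$. Monotonicity plays no role in this, so let $(S_i)_{i\ge0}$ be any transient random walk on $\Z^D$, with Green function $G(y)=\sum_{i\ge0}\PP(S_i=y)$. We assume, at no loss, that its steps generate $\Z^D$. Write $|\cdot|$ for the sup norm, and put $a(N)=\sum_{|n|\le N}G(n)^d$. For a renewal process this agrees with the earlier definition. Given $I\subseteq\N=\{0,1,\dots\}$, let $t_N(I,M)$ count the tuples $(i_0,\dots,i_d)$ in $I\cap[0,M)$ for which $S_{i_0},\dots,S_{i_d}$ is an arithmetic progression with difference $n$, $0<|n|\le N$.

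\begin{theo}\label{t:sz}
{\em (Szemer\'edi's theorem in the trace of a random walk)}

\noindent
$(i)$ If $\sum G(n)^d=\infty$, then almost surely, for every $I\subseteq\N$ of upper density $\delta>0$,
\[
\liminf_{N\to\infty}\,\limsup_{M\to\infty}\frac{t_N(I,M)}{M\,a(N)}\ge c(D,d,\delta)>0 .
\]
$(ii)$ If $\sum G(n)^d<\infty$, then almost surely there is $I\subseteq\N$ of positive density such that $\{S_i:i\in I\}$ contains no arithmetic progression of length $d+1$.
\end{theo}

The null set in $(i)$ does not depend on $I$, so $I$ may be chosen after the whole path has been seen. The normalization $Ma(N)$ is the order of $t_N(\N,M)$, so $I$ retains a positive proportion of all progressions.

For simple random walk on $\Z^D$, $D\ge3$, one has $G(n)\asymp|n|^{2-D}$. Hence Szemer\'edi's theorem holds in the trace up to length four if $D=3$ and up to length three if $D=4$, and it fails for all greater lengths. In the zero set of simple random walk on $\Z$, Roth's theorem holds and the theorem for length four fails. In the setting of \cite{FT}, with index $\alpha>1-1/d$, H\"older's inequality gives $\sum u_n^d=\infty$. A subset of $\OO$ with positive Hausdorff measure in the sense of \cite{FT} has positive upper relative density, so it contains progressions of length $d+1$.

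For polynomial configurations we have the following. Here $d=1$ is allowed.

\begin{theo}\label{t:poly}
{\em (The critical dimension for polynomial progressions)}
Let $\OO$ be a renewal set with $u_n\asymp n^{\alpha-1}$ as $n\to\infty$, where $0<\alpha<1$. Let $p_0=0,p_1,\dots,p_d\in\Z[n]$ vanish at $0$, and suppose that each $p_j-p_{j-1}$ has positive leading coefficient. Put $e=\sum_{j=1}^d\deg(p_j-p_{j-1})$.

\noindent
$(i)$ If $\alpha\ge1-1/e$, then almost surely every subset of $\OO$ of positive upper relative density contains a translate of $\{p_0(n),\dots,p_d(n)\}$ for infinitely many $n\ge1$.

\noindent
$(ii)$ If $\alpha<1-1/e$, then almost surely some subset of positive relative density contains no such translate consisting of $d+1$ distinct points.
\end{theo}

Applying this with $p_1(n)=2n^2$ to the zero set of simple random walk, divided by two, we see that every relatively dense set of zeros contains two elements differing by a square. For cubes the statement is false.

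The models for these two theorems are the results of Conlon and Gowers \cite{CG} and Schacht \cite{Sc} on sets whose elements are chosen independently. Shmerkin and Suomala \cite{SS} proved a relative Szemer\'edi theorem for fractal percolation above a dimension threshold. A renewal set is far from independent, since changing one gap moves all later points. Moreover the simple random walk examples above are critical: a point lies on average in only boundedly many progressions of each dyadic size, so no single scale suffices.

The mere existence of linear progressions in the renewal case has a softer explanation, which we also record.

\begin{prop}\label{p:lift}
Every extension of an invertible $d$-recurrent transformation preserving a $\sigma$-finite measure is $d$-recurrent.
\end{prop}

This answers a question left open in \cite{Me}, where it was not known whether $k$-recurrence of the base, for any fixed $k$, is enough. The proof follows that of \cite{Me}, with the density Hales--Jewett theorem in place of Szemer\'edi's. It says nothing about convergence or about polynomials.

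\smallskip

All three theorems come from a transference principle, Theorem \ref{t:transfer}. It says that any function may be replaced by the value at the walker's position of a stationary scenery which is {\em independent of the walk}. Three known ideas enter its proof. Dense models and dual functions come from Green and Tao \cite{GT} and from \cite{CG}. Optimizing over all extensions follows Austin's sated extensions \cite{Au2}. The union bound over a sparse sample is in the spirit of the fingerprints of \cite{BMS} and \cite{ST}. What is particular to random walks is Lemma \ref{l:sample}.

The paper is organized in this way. The transference principle occupies \S\ref{s:transfer}. In \S\ref{s:green} we verify its hypotheses for arithmetic progressions, for every step distribution. Theorems \ref{t:sz} and \ref{t:poly} and Proposition \ref{p:lift} are proved in \S\ref{s:sz}. In \S\ref{s:erg} we return to infinite measure and prove Theorem \ref{t:main} and Corollary \ref{c:GM}.

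\section{Sceneries and the transference principle}\label{s:transfer}

Throughout this section $d\ge1$, and $p$ is the step distribution of a transient random walk whose steps generate $\Gamma=\Z^D$. We write $Q_N=\{n\in\Gamma:|n|\le N\}$.

\subsection{Fields, sceneries and patterns}
A {\em walk system} is an invertible measure-preserving transformation $\theta$ of a standard probability space $(\Omega,\PP)$, together with $X:\Omega\to\Gamma$ such that the $X_i=X\circ\theta^i$, $i\in\Z$, are i.i.d.\ with law $p$. We do not assume that $\theta$ is ergodic or that the $X_i$ generate. Any invertible extension of a walk system is again one, and we identify functions with their lifts. Put $S_0=0$ and $S_{i+1}=S_i+X_i$ for $i\in\Z$. By transience, $|S_i|\to\infty$ a.s.\ as $|i|\to\infty$.

\begin{defi}
A {\em field} is a measurable map $h:\Omega\times\Gamma\to\R^k$ such that $h(\theta\omega,y)=h(\omega,y+X(\omega))$. A {\em scenery} is a bounded field $g$ such that $(g(y))_{y\in\Gamma}$ is independent of $(X_i)_{i\in\Z}$. We write $\bar g=g(\cdot,0)$.
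\end{defi}

The law of a scenery is invariant under the translations of $\Gamma$. Indeed, $g$ and $g\circ\theta$ have the same law and both are independent of $X_0$. Conditioning on $X_0=x$ therefore gives invariance under each $x$ in the support of $p$.

Every function $f$ on $\Omega$ defines a field
\[
f^\sharp(y)=\sum_{i:\,S_i=y}f\circ\theta^i .
\]

A {\em pattern} is a tuple $P=(P_0,\dots,P_d)$ of distinct points of $\Gamma$. A {\em copy} of $P$ is a tuple of times $(i_0,\dots,i_d)$ such that $(S_{i_0},\dots,S_{i_d})$ is a translate of $P$. It is {\em $r$-rooted} if $i_r=0$. Sorting the times, we see that for each $r$ the expected number of $r$-rooted copies is
\begin{equation}\label{e:GP}
G(P)=\sum_{\pi}\prod_{l=1}^dG(P_{\pi(l)}-P_{\pi(l-1)}),
\end{equation}
the sum being over the permutations of $\{0,\dots,d\}$.

Let $\mathcal P_N$ be a sequence of finite families of patterns, and let $b_N>0$. For bounded functions $\phi=(\phi_0,\dots,\phi_d)$ we define the {\em dual fields} and the {\em counting form} by
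\[
W^r_N(\phi)(y)=\frac1{b_N}\sum_{P\in\mathcal P_N}\prod_{j\ne r}\phi_j^\sharp(y+P_j-P_r),\qquad
\Lambda_N(\phi)=\E\bigl[\phi_r\,W_N^r(\phi)(0)\bigr].
\]
The form $\Lambda_N$ does not depend on $r$. To see this, write it as a sum over tuples of times and apply a power of $\theta$ to each term. If $g=(g_0,\dots,g_d)$ is a scenery, then $\bar g_j^{\,\sharp}(y)=g_j(y)1^\sharp(y)$. So by independence,
\begin{equation}\label{e:scencount}
\Lambda_N(\bar g_0,\dots,\bar g_d)=\frac1{b_N}\sum_{P\in\mathcal P_N}G(P)\;\E\prod_{j=0}^dg_j(P_j).
\end{equation}

Let $\nu^r_N$ be the number of $r$-rooted copies, summed over $P\in\mathcal P_N$. Let $\kappa_N^r$ be the number of ordered pairs of these which have a nonzero time in common.

\begin{defi}
The sequence $(\mathcal P_N,b_N)$ is {\em admissible} if, for each $r$,
\[
\E\bigl[(\nu_N^r)^2\bigr]=O(b_N^2)\qquad\text{and}\qquad\E\,\kappa_N^r=o(b_N^2).
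\]
\end{defi}

\begin{theo}\label{t:transfer}
{\em (Transference)}
Let $(\mathcal P_N,b_N)$ be admissible. Let $f_1,\dots,f_k$ be $[0,1]$-valued functions on a walk system $\Omega$, and let $\ep>0$. Then there are an extension $\Omega'$ and a scenery $g=(g_1,\dots,g_k)$ on it, with values in $[0,1]^k$, such that for all $l$ and $r$:

\noindent
$(i)$ $\ \|\E[f_l\,|\,g]-\bar g_l\|_2\le\ep$, and in particular $|\E f_l-\E\bar g_l|\le\ep$;

\noindent
$(ii)$ $\ \limsup_{N}\sup_\phi\bigl|\E[(f_l-\bar g_l)\,W^r_N(\phi)(0)]\bigr|\le\ep$, where the supremum is over all measurable $\phi_j:\Omega'\to[-1,1]$.
\end{theo}

\subsection{A lemma on sparse samples}
We first show that a field computed from a sparse sample of the path is nearly independent of the steps near time zero. This holds even if the sampled points carry marks which depend on the entire path.

Let $g$ be a scenery on a walk system $\Omega'$, and let $\mu:\Omega'\to\{\pm1\}^d$ be measurable. Taking a product with a Bernoulli shift, adjoin i.i.d.\ variables $\sigma_i\in\{0,1\}$ of mean $\tau$, independent of $\Omega'$. We call a real field $h$ {\em $\tau$-sampled} if, for some $R'<\infty$, the value $h(y)$ is a fixed function of the finite multiset
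\begin{equation}\label{e:multiset}
\{(S_i-y,\ \mu\circ\theta^i):\ \sigma_i=1,\ |S_i-y|\le R'\}.
\end{equation}

\begin{lem}\label{l:sample}
Let $\psi$ be a function of $X_{-R},\dots,X_{R-1}$ with $|\psi|\le1$ and $\E\psi=0$. Let $h$ be $\tau$-sampled. Let $\Theta(y)$ be a fixed Borel function of $(g(y+z),h(y+z))_{z\in Q_R}$, with $|\Theta|\le1$. Then for all integers $n\ge R$ and $K>2n$,
\begin{equation}\label{e:sample}
|\E[\psi\,\Theta(0)]|\le\beta(n)+\frac{2n}K+K\tau+\sqrt{2dK\tau},
\end{equation}
where $\beta(n)=\|\E[\psi\,|\,S_i,\,|i|\ge n]\|_1$. Consequently the left side tends to $0$ as $\tau\to0$, uniformly in $\mu$, $R'$ and $h$.
\end{lem}

\begin{proof}
The Hewitt--Savage law, applied to the pairs $(X_i,X_{-1-i})$, $i\ge0$, shows that $\bigcap_n\sigma(S_i:|i|\ge n)$ is trivial. Hence $\beta(n)\to0$. The last assertion therefore follows from \eqref{e:sample} on choosing first $n$, then $K$, then $\tau$.

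By stationarity, for every $M$,
\[
\E[\psi\,\Theta(0)]=\frac1{KM}\,\E\sum_{i=0}^{KM-1}\psi\circ\theta^i\cdot\Theta(S_i).
\]
Cut $[0,KM)$ into the $M$ blocks $[kK,(k+1)K)$. A block is {\em touched} if it contains a time with $\sigma_i=1$. A time $i=kK+t$ is {\em good} if its block is untouched and $n\le t\le K-n$. The times which are not good contribute at most $2n/K+K\tau$.

Let $\mathcal G$ be generated by $g$, by $(\sigma_i)$, by the points $S_{kK}$, $0\le k\le M$, and by the steps in the touched blocks. The pair $(g,\sigma)$ is independent of the walk. So given $\mathcal G$, the step sequences of the untouched blocks are independent, each being conditioned only on its sum.

Let $s$ be the number of sampled times in $[0,KM)$. Their positions are $\mathcal G$-measurable. There are $2^{ds}$ ways $\mathbf m$ of assigning marks to them. For each $\mathbf m$, define $\Theta^{\mathbf m}$ in the same way as $\Theta$, using in \eqref{e:multiset} only these $s$ times, with the marks $\mathbf m$. Each $\Theta^{\mathbf m}$ is a $\mathcal G$-measurable function on $\Gamma$.

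If $\mathbf m$ is the true assignment, then $\Theta^{\mathbf m}(S_i)=\Theta(S_i)$ unless $|S_{i'}-S_i|\le R+R'$ for some $i'\notin[0,KM)$. By transience, the expected proportion of such $i$ tends to $0$ as $M\to\infty$. It remains to bound $\E\max_{\mathbf m}|V^{\mathbf m}|$, where
\[
V^{\mathbf m}=\frac1{KM}\sum_{i\text{ good}}\psi\circ\theta^i\cdot\Theta^{\mathbf m}(S_i).
\]

Given $\mathcal G$, this is a sum of at most $M$ independent terms, one for each untouched block, each bounded by $1/M$. Hoeffding's lemma and the usual bound for a maximum of subgaussian variables give
\[
\E\Bigl[\max_{\mathbf m}\bigl|V^{\mathbf m}-\E[V^{\mathbf m}|\mathcal G]\bigr|\ \Big|\ \mathcal G\Bigr]\le\sqrt{\frac{2\log(2^{1+ds})}M}.
\]
Since $\E s=\tau KM$, the mean of the right side is at most $\sqrt{2/M+2dK\tau}$.

Lastly, let $i=kK+t$ be good. Conditioning further on $S_i$, we have for every $\mathbf m$
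\[
\bigl|\E[\psi\circ\theta^i\cdot\Theta^{\mathbf m}(S_i)\,|\,\mathcal G]\bigr|\le
\E\Bigl[\,\bigl|\E[\psi\circ\theta^i\,|\,S_i-S_{kK},\,S_{(k+1)K}-S_i]\bigr|\ \Big|\ \mathcal G\Bigr].
\]
The right side does not involve $\mathbf m$, and its mean is at most $\beta(n)$. Thus $\E\max_{\mathbf m}|\E[V^{\mathbf m}|\mathcal G]|\le\beta(n)$. Letting $M\to\infty$ gives \eqref{e:sample}.
\end{proof}

\subsection{The proof of Theorem \ref{t:transfer}}
Let $C\ge1$ bound $\E[(\nu^r_N/b_N)^2]$ for all $r$ and $N$. Among all extensions of $\Omega$ and all $[0,1]^k$-valued sceneries on them, choose $(\Omega',g)$ whose {\em cost} $\sum_l\|f_l-\bar g_l\|_2^2$ is within $\ep^2/16C$ of the infimum.

\smallskip\noindent
Proof of $(i)$: Write $\E[f_l|g]=H(g)$, with $0\le H\le1$. Replacing $g_l$ by $y\mapsto H(g(y+\cdot))$ gives another scenery. By Pythagoras' theorem this lowers the cost by $\|H(g)-\bar g_l\|_2^2$, which is therefore at most $\ep^2$.

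\smallskip\noindent
Proof of $(ii)$: Put $F=f_l-\bar g_l$. Suppose that along a subsequence there are $\phi=\phi^{(N)}$ with $|\E[F\,W^r_N(\phi)(0)]|>\ep$. This expectation is a value of $\Lambda_N$, so for each $j\ne r$ it is the integral of $\phi_j$ against a dual function. Replace each $\phi_j$ in turn by the sign of that function. We may thus assume that the $\phi_j$, $j\ne r$, take the values $\pm1$, and that $W_N=W_N^r(\phi)$ satisfies $\E[F\,W_N(0)]>\ep$.

We now sample. Let $\widetilde W_N$ be the dual field formed from the functions $\phi_j\sigma_0/\tau$. The times in a copy are distinct. So given $\Omega'$, the variable $\widetilde W_N(0)$ has mean $W_N(0)$ and variance at most $\tau^{-d}\kappa_N^r/b_N^2$. By admissibility we can take $\tau=\tau_N\to0$ so slowly that $\|\widetilde W_N(0)-W_N(0)\|_2\to0$.

Let $h_N$ be $\widetilde W_N$ truncated at $\pm L$, where $L=8C/\ep$. It is a $\tau_N$-sampled field, with marks $\mu=(\phi_j)_{j\ne r}$. Truncation moves a number $x$ by at most $x^2/L$, so for large $N$,
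\begin{equation}\label{e:h}
\E[F\,h_N(0)]\ge\ep/2,\qquad \E[h_N(0)^2]\le2C .
\end{equation}

The laws of $(\omega,h_N)$ on $\Omega'\times[-L,L]^\Gamma$ all have the same first marginal, and the second factor is compact. So a subsequence converges to a probability measure, in the sense that the integrals of $u(\omega)v(h)$ converge whenever $u$ is bounded measurable and $v$ is continuous. Splitting according to the value of $X$, we see that the limit is invariant under $(\omega,h)\mapsto(\theta\omega,h(\cdot+X(\omega)))$. We have obtained an extension of $\Omega'$ carrying a field $h$ which satisfies \eqref{e:h}.

By Lemma \ref{l:sample}, in this extension $\E[\psi\,v_1(g)v_2(h)]=0$ for every bounded centered $\psi$ depending on finitely many steps, and all continuous $v_1,v_2$ depending on finitely many sites. Hence the {\em pair} $(g,h)$ is a scenery.

Now replace $g_l$ by $g_l+th$, truncated to $[0,1]$, with $t=\ep/4C$. Since $0\le f_l\le1$, truncation does not increase the distance to $f_l$. By \eqref{e:h} the cost falls by at least $t\ep-2Ct^2=\ep^2/8C$. This contradicts the choice of $g$. \qed

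\section{The Green function and arithmetic progressions}\label{s:green}

In this section $d\ge2$, and we assume that $a(N)=\sum_{n\in Q_N}G(n)^d\to\infty$.

\subsection{Two lemmas}
The first lemma takes the place of regular variation.

\begin{lem}\label{l:green}
Fix an integer $k\ge1$ and $x\in\Gamma$.

\noindent
$(i)$ For all $z\in\Gamma$ and $N$, $\ \sum_{y\in z+Q_{kN}}G(y)^d\le(2k)^Da(N)$.

\noindent
$(ii)$ $\ \sum_{y\in Q_{kN}}|G(y+x)-G(y)|^d=o(a(N))$.

\noindent
$(iii)$ The probability vectors $\rho_N=G^d\chi_{Q_N}/a(N)$ satisfy $\|\rho_N(\cdot+x)-\rho_N\|_1\to0$.
\end{lem}

The second handles two progressions through a common point. A point $(\lambda,\lambda')\in\Z^2$ should be thought of as the position $\lambda n+\lambda'n'$. For second moment estimates of this kind for Markov shifts, compare \cite{AN1}, \cite{AN2}.

\begin{lem}\label{l:holder}
Fix $r\in\{0,\dots,d\}$. List the $2d+1$ points $(j-r,0)$ and $(0,j-r)$, $0\le j\le d$, in any order. Let $(\lambda_l,\lambda_l')$, $1\le l\le2d$, be the successive differences. Then for all functions $F_l\ge0$ on $\Gamma$,
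\[
\sum_{n,n'\in Q_N}\ \prod_{l=1}^{2d}F_l(\lambda_ln+\lambda_l'n')\le\prod_{l=1}^{2d}\|F_l\|_{\ell^d(Q_{2dN})}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:green}]
$(i)$ Let $Q$ be a cube of diameter at most $N$, and let $w(z)$ be the probability that the walk first enters $Q$ at $z$. For $y\in Q$ we have $G(y)=\sum_{z\in Q}w(z)G(y-z)$. By Minkowski's inequality, $\sum_QG^d\le a(N)$. Now cover $z+Q_{kN}$ by $(2k)^D$ such cubes.

$(ii)$ Take $\zeta:\Gamma\to[0,1]$ with Lipschitz constant $1/N$, equal to $1$ on $Q_{(k+1)N}$ and to $0$ off $Q_{(k+2)N}$. Put $v=\zeta G$, so that $\|v\|_d\ge a(N)^{1/d}$. From $G=\delta_0+p*G$ we get
\[
(v-p*v)(y)=\delta_0(y)+\sum_zp(z)\bigl(\zeta(y)-\zeta(y-z)\bigr)G(y-z).
\]
The function multiplying $p(z)$ is supported on two translates of $Q_{(k+2)N}$. By $(i)$ its $\ell^d$ norm is at most $C\min(1,|z|/N)\,a(N)^{1/d}$. Dominated convergence gives $\|v-p*v\|_d=o(\|v\|_d)$.

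Let $v^*$ be a functional of norm one with $v^*(v)=\|v\|_d$. Then
\[
\sum_zp(z)\bigl(\|v\|_d-v^*(v(\cdot-z))\bigr)=o(\|v\|_d),
\]
and all the terms are nonnegative. So $\|v+v(\cdot-z)\|_d\ge(2-o(1))\|v\|_d$ whenever $p(z)>0$. Since $\ell^d$ is uniformly convex, $\|v-v(\cdot-z)\|_d=o(\|v\|_d)$. The same then holds for every $z$ in the group generated by the support of $p$. This proves $(ii)$, because $\|v\|_d^d=O(a(N))$.

$(iii)$ We may take $x$ to be a coordinate vector. By $(i)$, $(ii)$ and H\"older's inequality, $\sum_{Q_{2N}}|G(y+x)^d-G(y)^d|=o(a(N))$. It remains to control the boundary. Let $F$ be a face of $Q_N$ normal to $x$, and fix $J$. The sets $F+jx$, $|j|\le J$, are disjoint and lie in $Q_{2N}$ for large $N$. Their $G^d$-masses agree up to $o(a(N))$. So each has mass at most $(C/J+o(1))a(N)$, and $J$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:holder}]
We claim that at most $d$ of the differences are parallel to any one direction. A horizontal difference joins two of the $d+1$ points on the horizontal axis, and a path has at most $d$ edges within a set of $d+1$ points. The vertical case is the same. An oblique difference joins $(c,0)$ to $(0,c')$ with $cc'\ne0$. Here the direction and $c$ determine $c'$, and there are $d$ values of $c$. This proves the claim.

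Renumber the differences so that parallel ones are consecutive. Then the $l$-th and the $(l+d)$-th are linearly independent. Writing $L_l=\lambda_ln+\lambda'_ln'$, the map $(n,n')\mapsto(L_l,L_{l+d})$ is thus an injection of $Q_N^2$ into $Q_{2dN}^2$. By H\"older's inequality, the sum is at most
\[
\prod_{l=1}^d\Bigl(\sum_{n,n'\in Q_N}F_l(L_l)^dF_{l+d}(L_{l+d})^d\Bigr)^{1/d}\le\prod_{l=1}^{2d}\|F_l\|_{\ell^d(Q_{2dN})}.\qedhere
\]
\end{proof}

\subsection{Counting progressions}

\begin{prop}\label{p:adm}
Fix $k_0,\dots,k_d\in\Gamma$. Let $\mathcal P_N$ be any set of patterns of the form $(jn+k_j)_{0\le j\le d}$ with $n\in Q_N$. Then $(\mathcal P_N,a(N))$ is admissible.
\end{prop}

\begin{proof}
Two $r$-rooted copies, with parameters $n$ and $n'$, give $2d+1$ times when the root is counted once. Arrange these in nondecreasing order. By independence of the increments, the expected number of such pairs is at most
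\begin{equation}\label{e:orders}
\sum_{\text{orders}}\ \prod_{l=1}^{2d}G(\lambda_ln+\lambda'_ln'+c_l),
\end{equation}
where the $c_l$ depend only on the order and on the $k_j$. Lemmas \ref{l:holder} and \ref{l:green}$(i)$ give $\E[(\nu_N^r)^2]=O(a(N)^2)$.

If the two copies share a nonzero time, then two consecutive times coincide, and one factor $G$ is replaced by $\delta_0$. Hence $\E\kappa_N^r=O(a(N)^{2-1/d})$.
\end{proof}

We use the finite measure convergence theorem in its uniform form; see \cite{HK} for $D=1$ and \cite{Au1} in general. Let $(U^n)_{n\in\Gamma}$ be a probability-preserving action, and let $w_1,\dots,w_d$ be bounded functions. Then there is a bounded function $\Phi$ such that
\begin{equation}\label{e:HK}
\lim_{L\to\infty}\ \sup_{z\in\Gamma}\Bigl\|\frac1{|Q_L|}\sum_{n\in z+Q_L}\prod_{j=1}^dw_j\circ U^{jn}-\Phi\Bigr\|_2=0 .
\end{equation}

\begin{prop}\label{p:count}
Let $\mathcal P_N=\{(0,n,\dots,dn):0<|n|\le N\}$ and $b_N=a(N)$. Let $f$ be a $[0,1]$-valued function on a walk system, with $\E f=\delta>0$. Then
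\[
\liminf_N\Lambda_N(f,\dots,f)\ge c(D,d,\delta)>0.
\]
For a renewal process the same holds with $n$ restricted to $[1,N]$, and the limit then exists.
\end{prop}

\begin{proof}
Take $g$ from Theorem \ref{t:transfer}, with $\ep\le\delta/2$. Replacing $f$ by $\bar g$ one argument at a time gives
\begin{equation}\label{e:tele}
\limsup_N|\Lambda_N(f,\dots,f)-\Lambda_N(\bar g,\dots,\bar g)|\le(d+1)\ep .
\end{equation}
Put $w(n)=\E\prod_{j=0}^dg(jn)$. By \eqref{e:GP} and \eqref{e:scencount},
\[
\Lambda_N(\bar g,\dots,\bar g)\ge\sum_{n\ne0}\rho_N(n)w(n),
\]
with equality in the renewal case. By \eqref{e:HK}, the averages of $w$ over $z+Q_L$ converge uniformly in $z$ to some number $\bar w$. Lemma \ref{l:green}$(iii)$ then shows that the right side tends to $\bar w$.

We bound $\bar w$ from below by Varnavides' averaging argument. By Szemer\'edi's theorem, choose $L$ so that every subset of $[1,L]$ with at least $\delta L/8$ elements contains a progression of length $d+1$. Since $\E\bar g\ge\delta/2$, we have $\PP(g(y)\ge\delta/4)\ge\delta/4$ for each $y$. So for each $n$, the set $\{k\in[1,L]:g(kn)\ge\delta/4\}$ has at least $\delta L/8$ elements with probability at least $\delta/8$. By stationarity,
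\[
L\sum_{s=1}^Lw(sn)\ge c_1:=\frac\delta8\Bigl(\frac\delta4\Bigr)^{d+1}.
\]
Summing over $n\in Q_N$ gives $L^2\sum_{Q_{LN}}w\ge c_1|Q_N|$. Hence $\bar w\ge c_1L^{-D-2}$. This bound does not depend on $\ep$. Letting $\ep\to0$ in \eqref{e:tele} proves both assertions.
\end{proof}

\section{Szemer\'edi theorems for random walks and renewal sets}\label{s:sz}

\subsection{From walk systems to paths: proof of Theorem \ref{t:sz}}

\begin{lem}\label{l:corr}
$(i)$ Almost every path $(S_i)_{i\ge0}$ has the following property. For every $I\subseteq\N$ of upper density $\delta$, there are $M_k\to\infty$, a walk system, and a $\{0,1\}$-valued function $f$ on it with $\E f=\delta$, such that for every pattern $P$,
\[
\liminf_k\frac{\#\{\text{copies of $P$ in }I\cap[0,M_k)\}}{M_k}\ge\E\Bigl[f\prod_{j=1}^df^\sharp(P_j-P_0)\Bigr].
\]
$(ii)$ Let $\mathcal P$ be a family of patterns with $\sum_{P\in\mathcal P}G(P)<\infty$. Then almost surely some $I\subseteq\N$ of positive density contains no copy of any $P\in\mathcal P$.
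\end{lem}

\begin{proof}
$(i)$ Almost surely every finite word occurs in $(X_i)_{i\ge0}$ with frequency equal to its probability. Fix such a path. Choose $M_k$ along which the density of $I$ tends to $\delta$ and the frequency of every word in $(X_i,\chi_I(i))_{i\ge0}$ converges. No mass is lost, since the first marginal converges to a probability measure. The limits define a shift-invariant probability measure on $(\Gamma\times\{0,1\})^\Z$, and this is a walk system. Let $f$ be the second coordinate at time $0$. The expectation in the statement is a countable sum of probabilities of cylinders, so Fatou's lemma gives the inequality.

$(ii)$ Extend the walk to negative times. Call two distinct times neighbors if they belong to a common copy of some $P\in\mathcal P$. By hypothesis, each time a.s.\ has finitely many neighbors. Give the times i.i.d.\ uniform labels, independent of the walk. Let $I$ consist of the $i\ge0$ whose label is smaller than those of all their neighbors. Then $\PP(0\in I)>0$, and by Birkhoff's theorem this is a.s.\ the density of $I$. No two elements of $I$ are neighbors.
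\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sz}]
Part $(i)$ follows from Lemma \ref{l:corr}$(i)$ and Proposition \ref{p:count}. For $(ii)$, \eqref{e:GP} and H\"older's inequality give
\[
\sum_{n\ne0}G\bigl((0,n,\dots,dn)\bigr)\le(d+1)!\sum_nG(n)^d,
\]
so Lemma \ref{l:corr}$(ii)$ applies.
\end{proof}

\subsection{Polynomial progressions: proof of Theorem \ref{t:poly}}
Put $\gamma=1-\alpha$ and $P(n)=(p_0(n),\dots,p_d(n))$. In this proof $\OO$ is the two-sided set $\{S_i:i\in\Z\}$. For $n\ge n_0$, with $n_0$ large, the entries of $P(n)$ increase and
\[
G(P(n))=\prod_{j=1}^du_{p_j(n)-p_{j-1}(n)}\asymp n^{-\gamma e}.
\]
Part $(ii)$ thus follows from Lemma \ref{l:corr}$(ii)$.

Suppose now that $\gamma e\le1$. We show that $\mathcal P_N=\{P(n):n_0\le n\le N\}$ is admissible, with $b_N=\sum_{n=1}^Nn^{-\gamma e}\to\infty$.

For a finite set $E\ni0$, let $w(E)$ be the product of $(1+t)^{-\gamma}$ over the gaps $t$ between consecutive points of $E$. Then $\PP(E\subset\OO)\le C^{|E|}w(E)$. When a gap is cut in two, the larger piece is at least half of it. Hence
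\begin{equation}\label{e:insert}
w(E\cup\{y\})\le2\,w(E)\,(1+\operatorname{dist}(y,E))^{-\gamma}.
\end{equation}

Fix $r$. Put $q_j=p_j-p_r$ and $E_n=\{q_0(n),\dots,q_d(n)\}$. For $j\ne r$, let $\Delta_j$ be the gap at $q_j$ on the side facing the root. That is, $\Delta_j=p_j-p_{j-1}$ if $j>r$, and $\Delta_j=p_{j+1}-p_j$ if $j<r$. The degrees $e_j=\deg\Delta_j$ add up to $e$, and $\deg q_j\ge e_j$.

Insert the points of $E_{n'}$ into $E_n$ one at a time, moving outwards from $0$. By \eqref{e:insert},
\[
\PP(E_n\cup E_{n'}\subset\OO)\le Cn^{-\gamma e}\prod_{j\ne r}t_j(n'),
\]
where
\[
t_j(n')=\Delta_j(n')^{-\gamma}+\sum_{z\in E_n}(1+|q_j(n')-z|)^{-\gamma}.
\]
For $n_0$ large, $|q_j(n')-q_j(n'')|\ge c|n'-n''|^{e_j}$ whenever $n',n''\ge n_0$. Given $z$, let $n''\in[n_0,N]$ minimize $|q_j(n'')-z|$. Then $|q_j(n')-z|\ge\frac c2|n'-n''|^{e_j}$ on that interval. It follows that
\[
\sum_{n'=n_0}^Nt_j(n')^{e/e_j}\le Cb_N,
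\]
uniformly in $n$. H\"older's inequality with exponents $e/e_j$ now gives $\E[(\nu^r_N)^2]\le Cb_N^2$.

Each $q_j$, $j\ne r$, is injective on $[n_0,\infty)$. So for each $n$, at most $d^2$ of the sets $E_{n'}$ meet $E_n\setminus\{0\}$. Hence $\E\kappa_N^r\le Cb_N$, and admissibility is proved.

We need the uniform form of the Bergelson--Leibman theorem \cite{BL}, as stated in Theorem 4.1 of \cite{FHK}. For an invertible probability-preserving transformation $U$ and a set $H$ of positive measure,
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\PP\Bigl(\bigcap_{j=0}^dU^{-p_j(n)}H\Bigr)
\]
is bounded below by a positive constant depending only on $\PP(H)$ and the polynomials.

Let $f$ be given by Lemma \ref{l:corr}$(i)$, and let $g$ be given by Theorem \ref{t:transfer} with $\ep\le\delta/2$. Apply the result just quoted to the shift on sceneries and to a subset $H$ of $\{g(0)\ge\delta/4\}$ of measure $\delta/4$. Such a subset exists after taking a product with the identity on $[0,1]$. The weights $n^{-\gamma e}$ decrease and have divergent sum. So \eqref{e:scencount} and summation by parts give $\liminf\Lambda_N(\bar g,\dots,\bar g)\ge c>0$, with $c$ independent of $\ep$.

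As in \eqref{e:tele}, it follows that $\liminf\Lambda_N(f,\dots,f)\ge c$. Since $b_N\to\infty$, infinitely many $n$ make a positive contribution. Lemma \ref{l:corr}$(i)$ completes the proof. \qed

\subsection{Lifting $d$-recurrence: proof of Proposition \ref{p:lift}}
The density Hales--Jewett theorem \cite{FK} states that for $\delta>0$ and $M$ large, every subset of $\{0,\dots,d\}^M$ of density at least $\delta$ contains a combinatorial line. This is a set of $d+1$ words which agree off a nonempty set $J$ of coordinates, the $j$-th word being constantly $j$ on $J$.

Let $\pi:(Y,m,T)\to(Y_0,m_0,T_0)$ be the factor map, and let $0<m(E)<\infty$. Choose $\delta>0$ and $E_0\subset Y_0$, of finite positive measure, on which the conditional expectation of $\chi_E$ is at least $\delta$. By $d$-recurrence of $T_0$, choose successively $n_1,\dots,n_M\ge1$ so that the sets
\[
E_k=\bigcap_{j=0}^dT_0^{-jn_k}E_{k-1}
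\]
have positive measure.

For $w\in\{0,\dots,d\}^M$ put $n(w)=\sum w_kn_k$. Then $T_0^{n(w)}E_M\subseteq E_0$. As $T_0$ is invertible, this gives
\[
m(\pi^{-1}E_M\cap T^{-n(w)}E)\ge\delta\,m_0(E_M).
\]
Hence, for a set of $y$ of positive measure, $\{w:T^{n(w)}y\in E\}$ has density at least $\delta$ and so contains a line. There are finitely many lines, and along each of them $n(w)$ runs through an arithmetic progression with difference $\sum_{k\in J}n_k\ge1$. \qed

\section{Multiple order-two ergodic theorems}\label{s:erg}

We return to the setting of Theorem \ref{t:main}. The first return map $\theta$ on $\Omega=A$, with $\PP=m|_A$ and $X$ the return time, is an ergodic walk system. Here $D=1$ and $G(n)=u_n$. If $F$ vanishes off $A$, then $F^\sharp(\omega,t)=F(T^t\omega)$. Part $(iv)$ of the theorem is therefore the renewal case of Proposition \ref{p:count}.

For $f=(f_1,\dots,f_d)$ we define, on $A$,
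\[
M_N(f)=\frac1{a(N)}\sum_{n=1}^N\prod_{j=1}^df_j\circ T^{jn},\qquad Z_N=M_N(\chi_A,\dots,\chi_A).
\]
Let $\mathcal A_N(f)$ be the order-two average in Theorem \ref{t:main}$(i)$. Put $\eta_n=1-a(n)/a(n+1)$. Then $\eta_n\to0$, and summation by parts gives
\begin{equation}\label{e:parts}
\mathcal A_N(f)=\frac1{\log a(N)}\Bigl(M_N(f)+\sum_{n=1}^{N-1}\eta_nM_n(f)\Bigr),\qquad\sum_{n=1}^{N-1}\eta_n\sim\log a(N).
\end{equation}
The variables $Z_N$ need not converge. We shall show that they account for all the fluctuation of $M_N(f)$, and that the second averaging removes it.

\subsection{Progressions in the set of events}
For $k=(k_1,\dots,k_d)\in\Z^d$ put $J^k_n=\prod_{j=1}^d\chi_A\circ T^{jn+k_j}$, and write $J_n=J_n^0$.

\begin{lem}\label{l:Z}
$(i)$ $\mathcal A_N(\chi_A,\dots,\chi_A)\to1$ in $L^2(A)$.

\noindent
$(ii)$ $\lim_{t\to0}\limsup_N\PP(Z_N<t)=0$.
\end{lem}

\begin{lem}\label{l:stable}
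For each $k$,
\[
\sup_{|c_n|\le1}\Bigl\|\sum_{n=1}^Nc_n(J_n^k-J_n)\Bigr\|_2=o(a(N)),
\]
the supremum being over real sequences.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:Z}]
We have $\E Z_N=1-1/a(N)$, and $Z_N$ is bounded in $L^2$ by Proposition \ref{p:adm}. We claim that
\begin{equation}\label{e:decor}
\E[Z_MZ_N]\le1+C\,a(M)/a(N)\qquad(M\le N).
\end{equation}
If $n'>dn$, then $\E[J_nJ_{n'}]=u_n^d\,u_{n'-dn}\,u_{n'}^{d-1}$. By H\"older's inequality, the sum of these terms over $dn<n'\le N$ is at most $u_n^d\,a(N)$. The pairs with $n\le M$ and $n'\le dn$ contribute at most $a(dM)^2\,\E Z_{dM}^2\le Ca(M)^2$. This proves \eqref{e:decor}.

For $(i)$, note that $\sum_{n\le n'}\eta_na(n)\le a(n'+1)\le2a(n')$. So by \eqref{e:decor}, the second moment of $\sum_{n<N}\eta_nZ_n$ is at most $(\sum\eta_n)^2+O(\sum\eta_n)$. Its mean is asymptotic to $\sum\eta_n$. Now apply \eqref{e:parts}.

For $(ii)$, fix $q$. For $1\le l\le q$, let $M_l\le N$ be the least integer with $a(M_l)\ge2^{l-q}a(N)$. Then $a(M_l)\sim2^{l-q}a(N)$. The mean of $\frac1q\sum_lZ_{M_l}$ tends to $1$, and by \eqref{e:decor} its variance is at most $C/q+o(1)$. So with probability at least $1-4C/q-o(1)$, some $Z_{M_l}$ is at least $1/2$. In that case $Z_N\ge2^{-q}$.
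\end{proof}

\begin{proof}[Proof of Lemma \ref{l:stable}]
On expanding the square, it is enough to show that for all $k,k'$,
\begin{equation}\label{e:pair}
\sum_{n,n'=1}^N\bigl|\E[J_n^kJ_{n'}^{k'}]-\E[J_nJ_{n'}]\bigr|=o(a(N)^2).
\end{equation}
Form the sum \eqref{e:orders} for the $2d+1$ points $0$, $jn+k_j$, $jn'+k'_j$. As $u$ vanishes on the negative integers, only the nondecreasing orders contribute. Each of them contributes $\E[J_n^kJ_{n'}^{k'}]$.

If the points are distinct, there is exactly one such order. If they are not, each contributing order has a factor with argument zero. By Lemma \ref{l:holder}, with $\delta_0$ for that factor, these terms add up to $O(a(N)^{2-1/d})$. So we may replace both expectations in \eqref{e:pair} by the corresponding sums \eqref{e:orders}.

These two sums differ only in the constants $c_l$. We remove the constants one at a time. By Lemma \ref{l:holder} with $F_l=|G(\cdot+c_l)-G|$, together with Lemma \ref{l:green}, each step costs $o(a(N)^2)$.
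\end{proof}

\subsection{Convergence: proof of Theorem \ref{t:main}, $(i)$ and $(ii)$}

\begin{prop}\label{p:approx}
Let $f$ be as in Theorem \ref{t:main}. For every $\ep>0$ there is a bounded function $\Psi_\ep$ on $A$ such that
\[
\limsup_N\|M_N(f)-\Psi_\ep Z_N\|_1\le\ep .
\]
\end{prop}

\begin{proof}
{\em Step 1.} Suppose first that $f_j=F_j\circ T^{k_j}$, where $0\le F_j\le\chi_A$. By Proposition \ref{p:adm}, Theorem \ref{t:transfer} applies to $F_1,\dots,F_d$ and to the patterns $(0,n+k_1,\dots,dn+k_d)$, $n_0\le n\le N$. Let $g$ be the resulting scenery.

Up to $O(1/a(N))$, we have $M_N(f)=W^0_N(F)(0)$ and
\[
W_N^0(\bar g)(0)=\frac1{a(N)}\sum_{n=1}^NJ_n^k\,\Phi_n,\qquad\text{where }\ \Phi_n=\prod_{j=1}^dg_j(jn+k_j).
\]
Let $\phi_0$ be the sign of $W^0_N(F)(0)-W_N^0(\bar g)(0)$. The $L^1$ norm of this difference is
\[
\Lambda_N(\phi_0,F_1,\dots,F_d)-\Lambda_N(\phi_0,\bar g_1,\dots,\bar g_d).
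\]
By Theorem \ref{t:transfer}$(ii)$, which allows $\phi_0$ to depend on $N$, this is at most $d\ep+o(1)$.

The sequence $(\Phi_n)$ is independent of the walk, so Lemma \ref{l:stable} can be applied conditionally on $g$. With an error tending to zero in $L^2$, it lets us replace $J_n^k$ by $J_n$, and then by $J_{n+x}=J_n^{(x,2x,\dots,dx)}$ for any fixed $x$. Shifting the index and averaging over $|x|\le L$, we find that for each fixed $L$,
\[
W_N^0(\bar g)(0)=\frac1{a(N)}\sum_{n=1}^NJ_n\cdot\frac1{2L+1}\sum_{|x|\le L}\Phi_{n-x}+o(1)\qquad\text{in }L^2 .
\]
By \eqref{e:HK}, as $L\to\infty$ the inner averages converge in $L^2$, uniformly in $n$, to a function $\Phi$ of $g$ with $0\le\Phi\le1$. Using independence once more, together with $\E Z_N\le1$, we get $\|W_N^0(\bar g)(0)-\Phi Z_N\|_1\to0$. Hence
\begin{equation}\label{e:step1}
\limsup_N\|M_N(f)-\Phi Z_N\|_{L^1(\Omega')}\le d\ep .
\end{equation}
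Both $M_N(f)$ and $Z_N$ are functions on $\Omega$. So the same bound holds with $\E[\Phi\,|\,\Omega]$ in place of $\Phi$. As $\ep$ is arbitrary, this case is settled.

\smallskip\noindent
{\em Step 2.} By multilinearity, the proposition holds for all bounded functions vanishing off $A_K=\bigcup_{|k|\le K}T^{-k}A$.

\smallskip\noindent
{\em Step 3.} Let $|f_j|\le\chi_B$, with $B$ dominated. Put
\[
V_N^r=\frac1{a(N)}\sum_{n=1}^N\ \prod_{0\le j\le d,\ j\ne r}\chi_B\circ T^{(j-r)n}.
\]
By \eqref{e:dom} and Lemmas \ref{l:holder} and \ref{l:green}$(i)$, we have $\int_B(V_N^r)^2\,dm\le C$. Let $f^K$ be the tuple $(f_j\chi_{A_K})$. The invariance of $m$ and the Cauchy--Schwarz inequality give
\[
\|M_N(f)-M_N(f^K)\|_1\le\sum_{r=1}^d\int_{B\setminus A_K}V_N^r\,dm\le C\,m(B\setminus A_K)^{1/2}.
\]
This bound is uniform in $N$. It tends to $0$ as $K\to\infty$, because $m(B)<\infty$ and $A_K\uparrow Y$.
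\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, $(i)$ and $(ii)$]
By Proposition \ref{p:approx}, \eqref{e:parts} and Lemma \ref{l:Z}$(i)$,
\[
\limsup_N\|\mathcal A_N(f)-\Psi_\ep\|_1\le\ep.
\]
So $\mathcal A_N(f)$ is Cauchy in $L^1(A)$, and its limit $\Psi$ satisfies $\|\Psi-\Psi_\ep\|_1\le\ep$. This is $(i)$.

Next, for $t>0$,
\[
\limsup_N\int_{\{Z_N\ge t\}}\Bigl|\frac{M_N(f)}{Z_N}-\Psi\Bigr|\,dm\le\frac\ep t+\ep .
\]
Let $\ep\to0$ and then $t\to0$. Lemma \ref{l:Z}$(ii)$ gives $(ii)$.
\end{proof}

\subsection{Identification of the limit: proof of Theorem \ref{t:main}, $(iii)$}
Let $T$ be weakly mixing. It suffices to show that in Step 1 above,
\begin{equation}\label{e:wm}
\Bigl\|\Phi-\prod_j\E F_j\Bigr\|_2\le d\ep .
\end{equation}
Indeed, \eqref{e:step1} then gives $\|M_N(f)-Z_N\prod_j\int f_j\,dm\|_1\to0$, and this statement passes through Steps 2 and 3.

Let $U$ be the shift on sceneries, so that $g\circ\theta=U^Xg$. We condition on the $U$-invariant events of $g$. These are $\theta$-invariant, hence independent of the ergodic factor $\Omega$. Almost every conditional measure is therefore $\theta$-invariant, projects to $\PP$ on $\Omega$, and makes $g$ ergodic. We work with one such measure.

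By \cite{HK}, the ergodic system of $g$ has a factor $\mathcal Z$ with two properties. First, $\Phi$ is unchanged when each $\bar g_j$ is replaced by $\E[\bar g_j|\mathcal Z]$. Second, $\mathcal Z$ is the last of a finite chain of factors $\mathcal Z_i$, starting from the trivial one, each an extension of the previous one by a compact abelian group.

We claim that $\Omega$ is independent of each $\mathcal Z_i$. Assume this for $i$. The joint law $\xi$ of $\Omega$ and $\mathcal Z_{i+1}$ is invariant under
\[
(\omega,z)\mapsto(\theta\omega,U^{X(\omega)}z).
\]
So are the translates of $\xi$ by the compact group. By the inductive hypothesis, their average is the product measure. The map above is induced by $T\times U$ on $A\times\mathcal Z_{i+1}$, so by weak mixing the product measure is ergodic for it. An ergodic measure is extreme, so $\xi$ is the product measure. This proves the claim.

It follows that $\E[F_j|\mathcal Z]=\E F_j$. Therefore
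\[
\Bigl\|\Phi-\prod_j\E F_j\Bigr\|_2\le\sum_j\bigl\|\E[\bar g_j-F_j\,|\,\mathcal Z]\bigr\|_2\le\sum_j\bigl\|\bar g_j-\E[F_j\,|\,g]\bigr\|_2 .
\]
Integrating over the conditional measures with Minkowski's inequality, and using Theorem \ref{t:transfer}$(i)$, we obtain \eqref{e:wm}. This completes the proof of Theorem \ref{t:main}. \qed

\subsection{Gibbs--Markov maps: proof of Corollary \ref{c:GM}}\label{ss:GM}
The hypothesis means the following. There is a countable partition of $B$ such that the return time is constant on each element $c$, and the return map $T_B$ sends $c$ bijectively onto $B$. Itineraries separate points. For some $\beta\in(0,1)$, give $B$ the metric $\beta^{s(x,x')}$, where $s\ge0$ is the first time at which the itineraries differ. The inverse branches $I_c:B\to c$ then contract by $\beta$. Finally, their Jacobians $w_c$ with respect to $m$ satisfy $\operatorname{Lip}(\log w_c)\le K$, for a constant $K$.

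We build a Markov extension of $T$ by a regeneration construction of the kind used in \cite{Zw} and \cite{Ko}. Let $\mathcal D_R$ be the set of probability densities $\varphi$ on $B$ with $\operatorname{Lip}(\log\varphi)\le R$. These satisfy $e^{-R}\le\varphi\le e^R$. Fix $R$ with $K+\beta R\le R-1$. If $x$ has density $\varphi\in\mathcal D_R$, then given $x\in c$, the point $T_Bx$ has density
\[
\varphi_c=\frac{w_c\cdot\varphi\circ I_c}{\int_c\varphi\,dm}\in\mathcal D_{R-1}.
\]
For a small constant $t>0$, depending only on $R$, we then have $(\varphi_c-t)/(1-t)\in\mathcal D_R$.

Start from $\varphi=1$ and repeat the following step. Draw a symbol $c$ with probability $\int_c\varphi\,dm$, and toss an independent coin with success probability $t$. After a success the new density is $1$. After a failure it is $(\varphi_c-t)/(1-t)$. The mean of the new density is $\varphi_c$. So by induction, the symbols are distributed as the itinerary of a point chosen according to $m|_B$.

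The successes cut the symbols into i.i.d.\ words of geometric length. The shifts of this process converge in law to its stationary two-sided version. As $m|_B$ is $T_B$-invariant, the symbols of that version still have the law of an itinerary.

Build the tower over the stationary process, with height equal to the return time. This is an invertible extension $\widetilde T$ of $T$, and its base $\widetilde B$ is the preimage of $B$. It is an irreducible recurrent Markov shift, whose state is the current word together with the time elapsed in it.

Let $A\subseteq\widetilde B$ be the event that a word begins. It has measure $t$, and after we divide the measure by $t$ it is a recurrent event. Starting from $A$, the orbit is in $\widetilde B$ at time $n\ge1$ with probability $v_n$. The last coin is then a success with conditional probability $t$. Hence $u_n=tv_n$ for $n\ge1$. In particular the Markov shift is aperiodic, and so weakly mixing. Also $a(n)\sim t^da_B(n)$.

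Given the itinerary up to any return to $B$, the current point has density at most $e^R$. Therefore
\[
m\Bigl(\bigcap_{l=0}^qT^{-t_l}B\Bigr)\le e^{qR}\prod_{l=1}^qv_{t_l-t_{l-1}}\qquad(0\le t_0\le\dots\le t_q),
\]
so $\widetilde B$ is dominated.

By Theorem \ref{t:main}, the order-two averages of the lifted functions, normalized by $a(n)$, converge in $L^1(A)$ to $t^{-d}\prod_j\int f_j\,dm$. Normalizing by $a_B(n)$ instead removes the factor $t^{-d}$. The normalized measure on $A$ projects to $m|_B$, so this is the asserted convergence in $L^1(B)$. \qed

\end{document}
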